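# Exact sparse PCA in fixed rank: removing the rank from the exponent of N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asteris, Papailiopoulos and Karystinos compute the $K$-sparse principal component of an $N\times N$ positive semidefinite matrix of rank $D$ in $O(N^{D+1})$ operations. We compute it exactly in $O(NK^{2D-2}(L+\log K)^2)$ operations for $L$-bit input, and in $O(N^2K^{2D-2}\log N)$ expected operations for real input. Hence sparse PCA is fixed-parameter tractable in $D+K$. We also show that it is W[1]-hard in $D$ alone. The main tool is a packing lemma for near-optimal solutions.

## 1. Introduction

Let $V$ be an $N\times D$ matrix with rows $v_1,\dots,v_N$, and let $G$ be a positive definite $D\times D$ matrix. For $S\subseteq[N]$ put
$$Q_S=\sum_{i\in S}v_iv_i^T,\qquad \lambda(S)=\max_{c\ne0}\frac{c^TQ_Sc}{c^TGc}.$$
Then $\lambda(S)$ is the largest eigenvalue of the principal submatrix of $VG^{-1}V^T$ indexed by $S$. An *optimal support* is a $K$-set maximizing $\lambda(S)$. The $K$-sparse principal component of $\sigma I+VG^{-1}V^T$ is obtained from an optimal support by solving one $D\times D$ eigenvector problem.

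The usual case is $G=I$. Allowing general $G$ lets the input be an integer positive semidefinite matrix of rank $D$. For such a matrix, take $V$ to be $D$ independent columns and $G$ the corresponding principal submatrix.

Throughout, $O(\cdot)$ hides computable factors that depend only on $D$.

### Previous results

Asteris, Papailiopoulos and Karystinos [1] observed that some optimal support is a *top set*: the $K$ indices with the largest $|v_i\cdot c|$, for some $c$. They list $O(N^D)$ candidates containing all top sets. This takes $O(N^{D+1})$ operations, or $O(N^2\log N)$ when $D=2$.

Del Pia [2] extended polynomial solvability to several components. In 2026, Han, Li and Li [3] rederived the bound of $O(N^D)$ candidates, which they also list as the best bound in the literature for one component.

A better bound is implicit in computational geometry. For $D\ge4$, the first $K$ levels of a hyperplane arrangement have size $O(N^{\lfloor D/2\rfloor}K^{\lceil D/2\rceil})$ [4]. They can be built in that expected time [5], and they contain the top sets.

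No method that lists all top sets can beat $N^{\lfloor D/2\rfloor}$. To see this, take the rows $(t,t^2,\dots,t^D)$ for $t=N,\dots,2N-1$, and let $K=\lfloor D/2\rfloor$. For any $K$-set $T$ of these values, the polynomial $1-\prod_{s\in T}(1-t/s)^2$ has degree at most $D$ and no constant term. It equals $1$ on $T$ and lies in $(0,1)$ at the other values. So all $\binom NK$ sets are top sets.

### New results

In the next three statements $D\geq3$.

**Theorem 1.** Suppose the entries of $V$ and $G$ are integers of absolute value at most $2^L$, where $L\ge1$. An optimal support can be found deterministically with
$$O\big(N\,K^{2D-2}\,(L+\log K)^2\big)$$
arithmetic operations and comparisons on numbers of $O(L+\log N)$ bits.

**Theorem 2.** For real input, an optimal support can be found with $O(N^2K^{2D-2}\log N)$ expected operations. As in [1], a $D\times D$ eigenvalue problem has unit cost.

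**Corollary 3.** For real $V$, $G=I$ and $0<\varepsilon\le1/2$, a support with at least $1-\varepsilon$ times the optimal value can be found with $O(NK^{2D-2}\log^2(K/\varepsilon))$ operations.

To my knowledge, Theorems 1 and 2 give the first exact algorithms in which the exponent of $N$ depends on neither $D$ nor $K$. For $K,L=N^{o(1)}$, Theorem 1 gives $N^{1+o(1)}$, which is the optimal exponent, in every fixed rank. The published exponent was $D+1$, and the implicit one was $\lfloor D/2\rfloor$. In Corollary 3, a squared logarithm replaces the factor $(1/\varepsilon)^{\Theta(D)}$ of earlier schemes [6, 7], at the cost of a larger power of $K$.

Theorem 1 makes the problem fixed-parameter tractable in $D+K$. It is W[1]-hard in $K$ alone, by the reduction from Clique [8]. The rank alone does not suffice either.

**Proposition 4.** Sparse PCA is W[1]-hard with parameter $D$.

For $L=N^{o(1)}$, Theorem 1 improves on [1] throughout the range $K\le\sqrt N$. It does not help when $K$ is proportional to $N$. For that range I obtain only the following smaller improvement, assembled from known tools.

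**Proposition 5.** For each $D\ge2$ there is $\beta_D>0$ such that, for real input and every $K$, an optimal support can be found with $O(N^{D-\beta_D})$ operations.

### Method

Section 2 solves a well-conditioned local problem by subdividing the space of directions and eliminating variables whose status is settled. Safe elimination is a familiar idea [9]. The new ingredient is Lemma 9: at every scale, each variable is unsettled in only $O(K^{D-1})$ boxes.

Section 3 reduces the general problem to local ones, using the peeling of coresets due to Agarwal, Har-Peled and Yu [10]. Section 4 passes from decision to optimization, and Section 5 proves the two propositions.

## 2. The local problem

A *local problem* consists of a Euclidean space $E$ of dimension $d\le D-1$, a real number $\gamma$, integers $1\le k\le n$, and affine functions $\ell_1,\dots,\ell_n$ on $E$. Writing $p_j=\nabla\ell_j$, we require
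$$|\ell_j(0)-1|\le\tfrac14,\qquad |p_j|\le\tfrac15 .$$
For a $k$-set $T\subseteq[n]$ define
$$\Phi_T(x)=\gamma+|x|^2-\frac1k\sum_{j\in T}\ell_j(x)^2,\qquad \mu=\min_T\min_{x\in E}\Phi_T(x).$$
The task is to find $T$ with $\min\Phi_T<0$, or to report that $\mu\ge0$.

**Proposition 6.**

(a) Given $0<\zeta\le1/2$ with $\mu\notin(-\zeta,0)$, the local problem can be solved with $O(nk^d\log(1/\zeta))$ operations.

(b) It can always be solved with $O(n^2k^d\log 2n)$ operations.

For $d=0$ one selection suffices, so assume $d\ge1$. We use the following facts.

- On the unit ball, $\frac12\le\ell_j\le\frac32$. For $x$ in this ball, let $S(x)$ be the $k$ indices with the largest $\ell_j(x)$, with ties broken by index. Then $T=S(x)$ minimizes $\Phi_T(x)$.
- The quadratic part of $\Phi_T$ lies between $\frac{24}{25}|x|^2$ and $|x|^2$. So $\Phi_T$ has a unique minimizer $x_T$, and
$$\Phi_T(x)\le\Phi_T(x_T)+|x-x_T|^2,\qquad |\nabla\Phi_T(x)|\ge\tfrac{48}{25}|x-x_T|. \tag{1}$$
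- Since $|\nabla\Phi_T(0)|\le2\cdot\frac54\cdot\frac15=\frac12$, we have $|x_T|\le\frac12$.

Fix a point $x^*$ at which $\mu$ is attained, and put $S^*=S(x^*)$. Then $|x^*|\le\frac12$, $\Phi_{S^*}(x^*)=\mu$ and $x^*=x_{S^*}$.

### 2.1 The algorithm

Choose an orthogonal basis $e_1,\dots,e_d$ with lengths in $[\frac12,1]$. The *box* of scale $\delta$ and center $z$ is $\{z+\sum_i\alpha_ie_i:|\alpha_i|\le\delta/d\}$. It contains the ball of radius $\delta/(2d)$ about $z$ and lies in the ball of radius $\delta$ about $z$.

Each round works with boxes of a common scale $\delta$ that have disjoint interiors and lie in the unit ball. Each box has a forced set $F$ and a list $\Lambda$ disjoint from $F$. We maintain two invariants.

- **(I1)** $F\subseteq S(x)\subseteq F\cup\Lambda$ for all $x$ in the box.
- **(I2)** If $\mu<0$, some box contains $x^*$.

Of the set $F$ we store only its size and the polynomial $\sum_{j\in F}\ell_j^2$.

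Initially, tile $E$ with boxes of scale $\frac14$ and keep the $O(1)$ boxes whose centers have norm at most $\frac34$. Give each of them $F=\emptyset$ and $\Lambda=[n]$. Both invariants hold.

Call a pair $i\in S(z)$, $j\notin S(z)$ *tight at $z$* if $\ell_i(z)-\ell_j(z)\le10k\delta^2$. A round has four steps.

1. For every box, with center $z$, compute $S(z)$ and $\min\Phi_{S(z)}$. If one of these minima is negative, return that set.
2. Discard every box with $\Phi_{S(z)}(z)>\delta^2$.
3. In each remaining box, let $\Lambda'$ be the union of the tight pairs contained in $\Lambda$, and let $F'=S(z)\setminus\Lambda'$. Discard the box if $\Lambda'=\emptyset$.
4. Split each remaining box into $2^d$ boxes of scale $\delta/2$, each with data $(F',\Lambda')$.

If no box remains, report that $\mu\ge0$.

By (I1) and linear-time selection, a box costs $O(1+|\Lambda|)$ operations. In Step 3 it suffices to compare each index with the lowest selected or the highest unselected member of $\Lambda$. A returned set is recomputed in $O(n)$ operations.

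**Lemma 7.** If Step 1 does not return, then $\Psi_T:=\Phi_T+\delta^2$ is nonnegative on $E$ for every $T$, and the round preserves the invariants.

*Proof.* Nonnegativity is clear if $\mu\ge0$. Otherwise let $z$ be the center of a box containing $x^*$. By (1),
$$0\le\Phi_{S(z)}(z)\le\Phi_{S^*}(z)\le\mu+\delta^2 .$$
So $\mu\ge-\delta^2$, and this box survives Step 2.

The quadratic part of $\Psi_T$ is at most $|x|^2$. Evaluating $\Psi_T\ge0$ at $x-\frac12\nabla\Psi_T(x)$ therefore gives
$$|\nabla\Psi_T(x)|\le2\sqrt{\Psi_T(x)}. \tag{2}$$
Thus $\sqrt{\Psi_T}$ is 1-Lipschitz.

Let $x$ lie in a box with center $z$ that survives Step 2. Put $S=S(z)$ and $T=S(x)$. Then $\Psi_S(z)\le2\delta^2$ and
$$\sqrt{\Psi_T(z)}\le\sqrt{\Psi_T(x)}+\delta\le\sqrt{\Psi_S(x)}+\delta\le\sqrt{\Psi_S(z)}+2\delta .$$
Hence $\Psi_T(z)-\Psi_S(z)\le10\delta^2$.

Match $S\setminus T$ with $T\setminus S$ arbitrarily. The difference $\Psi_T(z)-\Psi_S(z)$ is the sum, over matched pairs $(i,j)$, of the nonnegative terms $(\ell_i(z)^2-\ell_j(z)^2)/k$. Since $\ell_i(z)+\ell_j(z)\ge1$, every matched pair is tight. These pairs lie in $\Lambda$ by (I1). So $S\triangle T\subseteq\Lambda'$, which gives (I1) for the new data.

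Finally, suppose $\mu<0$ and the box containing $x^*$ has $\Lambda'=\emptyset$. Then $S(z)=S^*$, and Step 1 would have returned. So (I2) is preserved. ∎

### 2.2 The packing lemma

Fix a round in which Step 1 does not return. Let $Z$ be the set of centers of the boxes that survive Step 2. Thus $\Psi_{S(z)}(z)\le2\delta^2$ for all $z\in Z$.

**Lemma 8.** Let $z\in Z$, $i\in S(z)$, $j\notin S(z)$, and $h=(\ell_i(z)-\ell_j(z))/k$. Then
$$|p_i-p_j|/k\le6\delta+4\sqrt h .$$
In particular, $|p_i-p_j|/k\le19\delta$ for a tight pair.

*Proof.* Put $S=S(z)$ and $T=S\setminus\{i\}\cup\{j\}$. We have $0\le h\le1$ and $\Psi_T(z)\le2\delta^2+3h$. Also
$$\nabla(\Psi_T-\Psi_S)(z)=\big(\ell_i(z)+\ell_j(z)\big)\frac{p_i-p_j}{k}+h\,(p_i+p_j).$$
By (2),
$$|p_i-p_j|/k\le2\sqrt{2\delta^2+3h}+2\sqrt2\,\delta+\tfrac25h\le6\delta+4\sqrt h .\qquad∎$$

**Lemma 9 (packing).** Each index $w$ belongs to a tight pair at only $O(k^d)$ points of $Z$.

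*Proof.* Let $Z_w$ be the set of these points. Define
$$g_j=\frac{\ell_j-\ell_w}{k},\qquad a_j=\nabla g_j,\qquad r_j=\max(|a_j|,100\delta),\qquad \nu(z)=\sum_{j\in S(z)}\frac{a_j}{r_j}.$$
Then $|\nu(z)|\le k$. We will show that, for $z,z'\in Z_w$,
$$|z-z'|\ge100\delta\quad\Longrightarrow\quad|\nu(z)-\nu(z')|\ge\tfrac1{1000}. \tag{3}$$
This implies the lemma. By (3) and a volume comparison, a maximal $100\delta$-separated subset of $Z_w$ has at most $(2000k+1)^d$ points. Each ball of radius $100\delta$ contains $O(1)$ points of $Z$, because the boxes have disjoint interiors.

*Step A: indices near the threshold have small $a_j$.* For $z\in Z_w$, let $\tau$ be the $k$-th largest of the numbers $g_j(z)$. Let $w'$ form a tight pair with $w$ at $z$. Both $g_w(z)=0$ and $g_{w'}(z)$ lie within $10\delta^2$ of $\tau$. Also $a_w=0$, and $|a_{w'}|\le19\delta$ by Lemma 8.

Exactly one of $w,w'$ lies in $S(z)$. So for any $j$, Lemma 8 applies to $j$ together with one of them, with $h\le|g_j(z)-\tau|+10\delta^2$. We obtain
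$$|\tau|\le10\delta^2,\qquad |a_j|\le38\delta+4\sqrt{|g_j(z)-\tau|}\quad\text{for all }j. \tag{4}$$

Now fix $z,z'\in Z_w$ with thresholds $\tau,\tau'$. Put $\Delta=z-z'$ and suppose that $\rho:=|\Delta|\ge100\delta$. Write
$$S=S(z),\qquad S'=S(z'),\qquad J=S\triangle S',\qquad \xi=\tau-\tau' .$$
Then $|\xi|\le20\delta^2$. Let $s_j=1$ on $S\setminus S'$ and $s_j=-1$ on $S'\setminus S$, so that $\sum_{j\in J}s_j=0$. For $j\in J$,
$$m_j:=|g_j(z)-\tau|+|g_j(z')-\tau'|=s_j(a_j\cdot\Delta-\xi). \tag{5}$$

*Step B: $\sum_{j\in J} m_j\ge\rho^2/7$.* The quadratic $\Psi_S$ is nonnegative at the midpoint of $z$ and $z'$. Therefore $\Psi_S(z)+\Psi_S(z')\ge\frac{12}{25}\rho^2$, and
$$\Psi_S(z')-\Psi_{S'}(z')\ge\tfrac{12}{25}\rho^2-4\delta^2\ge\tfrac37\rho^2 .$$
Let $t$ be the $k$-th largest of the numbers $\ell_j(z')$. The left side equals
$$\frac1k\sum_{j\in J}|\ell_j(z')^2-t^2|\le3\sum_{j\in J}|g_j(z')-\tau'|\le3\sum_{j\in J}m_j .$$

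*Step C: $r_j\le65\rho$ for $j\in J$.* Call $j$ *far* if $|a_j|>100\delta$. If $j$ is not far, then $r_j=100\delta\le\rho$. If $j\in J$ is far, then (4) and (5) give
$$\frac{|a_j|^2}{64}\le m_j\le|a_j|\rho+20\delta^2\le1.002\,|a_j|\rho . \tag{6}$$
So $r_j=|a_j|\le65\rho$.

*Step D: conclusion.* By (5) and $\sum_{j\in J}s_j=0$,
$$(\nu(z)-\nu(z'))\cdot\Delta=\sum_{j\in J}\left[\frac{m_j}{r_j}+s_j\xi\Big(\frac1{r_j}-\frac1{100\delta}\Big)\right].$$
The second term in the bracket vanishes unless $j$ is far. For far $j$ its absolute value is at most $\delta/5$, while $m_j/r_j>\delta$ by (6). So each bracket is at least $m_j/(2r_j)$. By Steps B and C,
$$(\nu(z)-\nu(z'))\cdot\Delta\ge\frac{\rho^2/7}{130\rho}=\frac{\rho}{910}.$$
This proves (3). ∎

### 2.3 Proof of Proposition 6

By Lemma 9, the lists $\Lambda'$ of a round have total length $O(nk^d)$. Every box that is kept has a nonempty list. So **every round costs $O(nk^d)$ operations.**

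**(a)** Suppose a round with $\delta^2<\zeta$ does not return. Lemma 7 gives $\mu>-\zeta$, so $\mu\ge0$. Hence $O(\log(1/\zeta))$ rounds suffice.

**(b)** We skip scales, as in a compressed quadtree. After Step 3, choose an index $j_0\in\Lambda'$ in each remaining box. Let $\omega$ be the maximum of $|p_j-p_{j_0}|/k$ over all remaining boxes and all $j\in\Lambda'$.

Any two members of $\Lambda'$ are joined by a chain of at most three tight pairs, through the lowest selected and the highest unselected member. So $\omega\le57\delta$ by Lemma 8.

Suppose $\mu<0$. Let $z$ be the center of a box containing $x^*$, and put $S=S(z)$. Match $S\setminus S^*$ with $S^*\setminus S$. Each matched pair $(i,j)$ lies in $\Lambda'$, so $|p_i-p_j|\le2k\omega$. The function $\ell_i-\ell_j$ is nonnegative at $z$ and nonpositive at $x^*$, so $|\ell_i(x^*)-\ell_j(x^*)|\le2k\omega\delta$. Thus
$$|\nabla(\ell_i^2-\ell_j^2)(x^*)|\le3\cdot2k\omega+\tfrac25\cdot2k\omega\delta\le7k\omega .$$
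There are at most $k$ pairs, and $\nabla\Phi_{S^*}(x^*)=0$. Hence $|\nabla\Phi_S(x^*)|\le7k\omega$, and (1) gives
$$|x^*-x_S|\le4k\omega. \tag{7}$$
Moreover, if $\omega=0$, then matched functions are identical. In that case $\Phi_S=\Phi_{S^*}$, and Step 1 would have returned.

We therefore replace Step 4 by the following rule.

- If $\omega=0$, report that $\mu\ge0$.
- If $8dk\omega\ge\delta/2$, split as before.
- Otherwise replace each box by one box of scale $8dk\omega$, with data $(F',\Lambda')$. Center the new box at $x_{S(z)}$, then translate it in each coordinate by the least amount that puts it inside the old box.

The translation loses no point of the old box, so (7) preserves (I2). The new boxes are congruent and have disjoint interiors, so Lemmas 7–9 still apply.

It remains to count the rounds. The new scale lies in $[\omega/114,\,8dk\omega]$, and $k\omega$ is a positive distance between two of the points $p_j$. Consider a minimum spanning tree of these points. If $e$ is the length of the longest edge on the tree path between the two points, then $e\le k\omega\le ne$.

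So every scale after the first lies in one of at most $n-1$ intervals $[e/(114k),\,8dne]$ with $e>0$. The scale at least halves in each round, so there are $O(n\log2n)$ rounds. ∎

## 3. Reduction to local problems

Let $M$ be a symmetric $D\times D$ matrix. A $K$-set $S$ *violates* $M$ at $c$ if $c^TQ_Sc>c^TMc$. Thus $\lambda(S)>\lambda$ if and only if $S$ violates $\lambda G$ at some $c$. The *decision problem* is to find a violating set or to report that none exists.

Delete the zero rows. If fewer than $K$ rows remain, the problem is trivial.

Call $c$ *generic* if every $v_i\cdot c$ is nonzero, and $|v_i\cdot c|=|v_j\cdot c|$ holds only when $v_i=\pm v_j$. Generic vectors form a dense open set. In top sets we break ties in favour of the smaller index. If a violating set exists, then for some generic $c$ the top set at $c$ violates $M$ at $c$.

To handle repeated rows, put $t_i=1+i\eta$, where $\eta$ is a positive infinitesimal treated symbolically. This costs a constant factor, since only expressions of bounded degree in $\eta$ occur. If $S$ is the top set at a generic $c$, then some multiple $y$ of $c$ satisfies
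$$|v_i\cdot y|>t_i\ \ (i\in S),\qquad |v_i\cdot y|<t_i\ \ (i\notin S). \tag{8}$$

Put $\theta=0.999$. The next lemma is the peeling construction of [10], and we include its proof.

**Lemma 10.** With $O(NK)$ operations one can label $O(K)$ rows *heavy* and the others *light* so that the following holds. For every light row $j$ and every $c$, at least $K$ heavy rows $i$ satisfy $(v_i\cdot c)^2\ge\theta(v_j\cdot c)^2$.

*Proof.* Let $P$ be the current set of rows. Choose a basis $f_1,\dots,f_r\in P$ of its span greedily, each vector being farthest from the span of the previous ones. Let $f_s^*$ be the Gram–Schmidt vectors. Every $v\in P$ equals $\sum_s\alpha_sf_s^*$ with $|\alpha_s|\le1$. For any $c$, put $m=\max_{v\in P}|v\cdot c|$. Induction gives $|f_s^*\cdot c|\le2^{s-1}m$.

Divide $[-1,1]^r$ into cubes of side $2^{-D}/2000$. From each cube that contains a coefficient vector $\alpha$, pick one corresponding row. Rows $v,v'$ in the same cube satisfy $|(v-v')\cdot c|\le m/2000$. So one of the $O(1)$ picked rows has $(v\cdot c)^2\ge\theta m^2$.

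Label the picked rows heavy and remove them from $P$. Do this $K$ times, or until $P$ is empty. A light row belongs to $P$ in all $K$ passes, and each pass supplies a different heavy row. ∎

**Lemma 11.** With $O(NK^{D+1})$ operations one can compute $O(K^D)$ pairs $(A,U)$ of disjoint index sets, together with the matrices $Q_A$, such that:

1. each $U$ consists of light rows, and $\sum|U|=O(NK^{D-1})$;
2. every top set $S$ at a generic vector satisfies $A\subseteq S\subseteq A\cup U$ for some pair.

*Proof.* The hyperplanes $v_i\cdot y=\pm t_i$ of the heavy rows cut $\mathbb R^D$ into $O(K^D)$ open cells. For each cell, let $U$ consist of the light rows $j$ such that one of the hyperplanes $v_j\cdot y=\pm t_j$ meets the cell. For $i\notin U$, the sign of $|v_i\cdot y|-t_i$ is constant on the cell. Let $A$ consist of those $i\notin U$ for which this sign is positive.

A hyperplane meets $O(K^{D-1})$ cells, which gives property 1. The cell containing the point $y$ of (8) gives property 2.

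Whether a hyperplane meets a cell is decided by a linear program with $O(K)$ constraints in fixed dimension, in $O(K)$ operations [11]. Building the cells by successive insertion costs $O(K^{D+2})$. Testing all rows against all cells costs $O(NK^{D+1})$. ∎

Neither lemma depends on $M$.

**Lemma 12.** Given $M$, with $O(NK^{D-1})$ further operations one can either find a violating set or construct local problems with the following properties.

1. Each has $k\le K$, and their total size is $\sum n=O(NK^{D-1})$.
2. Any $T$ with $\min\Phi_T<0$ in one of them yields a violating set.
3. If a violating set exists, then one of them has $\mu<0$.

*Proof.* Treat each pair $(A,U)$ separately, and put $k=K-|A|$. If $k<0$ or $k>|U|$, skip the pair. If $k=0$, test $A$ directly. Otherwise put $W=(M-Q_A)/k$.

*A preliminary test.* Check whether $\theta v_jv_j^T\preceq W$ for all $j\in U$. If not, we obtain $j\in U$ and $c$ with
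$$c^TQ_Ac+k\theta(v_j\cdot c)^2>c^TMc .$$
At least $k$ of the $K$ heavy rows provided by Lemma 10 lie outside $A$. Adding $k$ of them to $A$ gives a violating set, and we stop.

Otherwise $W\succeq0$, and every $v_j$ with $j\in U$ lies in the range of $W$. Work in this range, where $W$ is invertible. Use the dual norms $\|c\|^2=c^TWc$ and $\|v\|_*^2=v^TW^{-1}v$. The test gives $\|v_j\|_*^2\le1/\theta$ for all $j\in U$.

*The local problems.* Greedily choose a maximal $\frac1{10}$-separated subset of $\{\pm v_j:j\in U\}$ in the norm $\|\cdot\|_*$. It has $O(1)$ members. We build one local problem for each member $u$ with $\|u\|_*\ge\frac45$.

Take the rows $j\in U$ for which $v_j$ or $-v_j$ is within distance $\frac15$ of $u$, and call that signed vector $\tilde v_j$. If there are fewer than $k$ such rows, skip $u$. Otherwise define
$$E=\{x:u\cdot x=0\},\qquad c_0=\frac{W^{-1}u}{\|u\|_*^2},\qquad \gamma=\|c_0\|^2,\qquad \ell_j(x)=\tilde v_j\cdot(c_0+x),$$
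and give $E$ the norm $\|\cdot\|$. We have $\|c_0\|\le\frac54$ and $\ell_j(x)=1+(\tilde v_j-u)\cdot(c_0+x)$. So this is a local problem, and property 1 follows from Lemma 11.

The vector $c_0$ is $W$-orthogonal to $E$. Hence, for $c=c_0+x$,
$$k\,\Phi_T(x)=c^T(M-Q_{A\cup T})\,c. \tag{9}$$
This proves property 2.

*Completeness.* Suppose the top set $S$ at a generic $c$ violates $M$ at $c$, and no violating set was found above. Take a pair with $A\subseteq S\subseteq A\cup U$ and put $T=S\setminus A$. Then $k\ge1$ and
$$\frac1k\sum_{j\in T}(v_j\cdot c)^2>c^TWc .$$
The preliminary test and genericity give $c^TWc>0$. Scale $c$ so that $c^TWc=1$.

Some $j\in T$ now has $(v_j\cdot c)^2>1$. This row is light, so at least $K$ rows have $(v_i\cdot c)^2>\theta$. Since $S$ is the top set, **every** $j\in T$ has $(v_j\cdot c)^2>\theta$.

Project $c$ orthogonally onto the range of $W$. This changes neither $c^TWc$ nor the products $v_j\cdot c$ for $j\in U$. For $j\in T$, choose the sign of $v_j$ so that $v_j\cdot c>\sqrt\theta$. Then
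$$\|v_j-Wc\|_*^2\le\frac1\theta-2\sqrt\theta+1<\frac1{400}.$$

Take a member $u$ of the separated set within $\frac1{10}$ of one of these vectors. Then all of them are within $\frac15$ of $u$, and $\|u-Wc\|_*\le\frac3{20}$. So $\|u\|_*\ge\frac45$ and $u\cdot c>0$. Thus the local problem of $u$ contains $T$, and $c/(u\cdot c)=c_0+x$ for some $x\in E$. By (9), $\Phi_T(x)<0$. ∎

## 4. Proofs of the main results

For $D\ge3$, the preprocessing cost $O(NK^{D+1})$ is $O(NK^{2D-2})$.

### Proof of Theorem 1

Put $b=L+\log K$, and suppose that $M$ has rational entries of $O(b)$ bits.

All the constructions above can be carried out over the rationals. Norms are compared through their squares. The basis $e_i$ is obtained by Gram–Schmidt and scaling by powers of two.

In a local problem, $\min\Phi_T$ is a rational function of bounded degree in $k$ and the entries of $M$, $Q_A$, $Q_T$ and $u$. So it has $O(b)$ bits, and Proposition 6(a) applies with $\zeta=2^{-O(b)}$. The box centers and the stored polynomials also have $O(b)$ bits. The thresholds $t_i$ contribute $O(\log N)$ more bits. By Lemma 12, one decision costs $O(NK^{2D-2}b)$ operations.

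The number $\det(G)\lambda(S)$ is an eigenvalue of the integer matrix $\operatorname{adj}(G)Q_S$, whose entries are at most $2^{O(b)}$ in absolute value. The difference of two such numbers is an algebraic integer of degree at most $D^2$, and all its conjugates are at most $2^{O(b)}$ in absolute value. If the difference is nonzero, the product of its conjugates is a nonzero integer. Therefore the values $\lambda(S)$ lie in $[0,2^{O(b)}]$, and distinct values differ by at least $2^{-O(b)}$.

Now bisect on $\lambda$, using $M=\lambda G$. Maintain an interval $(\lambda^-,\lambda^+]$ containing the optimum and a set $S$ with $\lambda(S)>\lambda^-$. Start from $\lambda^-=-1$ and any $K$-set. After $O(b)$ decisions the interval is shorter than the gap between distinct values, so $S$ is optimal. ∎

### Proof of Theorem 2

We allow an additional matrix $Q_0$, and replace $Q_S$ by $Q_0+Q_S$ in the definition of $\lambda(S)$. Apply Lemma 12 and Proposition 6(b) with $M=\lambda G-Q_0$. Each local problem has $n\le N$. So we can decide whether the optimum exceeds $\lambda$ with
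$$O\Big(NK^{D+1}+\sum n^2K^{D-1}\log N\Big)=O(N^2K^{2D-2}\log N)$$
operations.

We use two published results.

- **Chan's lemma** [12, Lemma 2.1]. Suppose the decision version of a maximization problem of size $N$ costs $O(f(N))$, where $f(N)/N^a$ is increasing for some $a>0$. Suppose that, at the same cost, the problem can be written as the maximum of $O(1)$ subproblems of size at most $N/2$. Suppose also that problems of constant size cost $O(1)$. Then the optimum can be found at expected cost $O(f(N))$.
- **Cuttings** [13]. Given $m$ hyperplanes, $O(m)$ operations suffice to cover $\mathbb R^D$ by $O(1)$ possibly unbounded simplices such that the interior of each meets at most $m/4$ of the hyperplanes.

Take a cutting for the $2N$ hyperplanes $v_i\cdot y=\pm t_i$. For each simplex, let $U$ consist of the rows that have a hyperplane meeting its interior, so $|U|\le N/2$. Let $A$ consist of the other rows with $|v_i\cdot y|>t_i$ on the interior. If $0\le K-|A|\le|U|$, form the subproblem with rows $U$, sparsity $K-|A|$ and additional matrix $Q_0+Q_A$. Its solutions extend to solutions of the original problem with the same value.

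Conversely, let generic vectors converge to an optimal direction. One top set $S$ occurs infinitely often, and it is optimal by continuity. For this $S$, condition (8) holds on a nonempty open set, which meets the interior of some simplex. For that simplex, $A\subseteq S\subseteq A\cup U$.

So the optimum is the maximum over the subproblems, and Chan's lemma applies. An optimal support is recovered by collecting the sets $A$ along the winning branch. ∎

### Proof of Corollary 3

Scale $V$ so that its largest entry has absolute value $2^L$, where $L=\lceil\log_2(4\sqrt{KD}/\varepsilon)\rceil$. Round the entries to integers, using $O(L)$ comparisons for each.

Let $s^*$ be the largest singular value of any $K$-row submatrix before rounding. Then $s^*\ge2^L$. Rounding changes the largest singular value of each such submatrix by at most $\sqrt{KD}\le\varepsilon s^*/4$. So Theorem 1 returns a support whose value before rounding is at least $(1-\varepsilon/2)^2(s^*)^2\ge(1-\varepsilon)(s^*)^2$. ∎

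## 5. Proofs of the two propositions

### Proof of Proposition 4

Das et al. [14] proved that maximizing the Euclidean norm over a rational zonotope is W[1]-hard in the dimension. They also list independent concurrent proofs. After clearing denominators, the problem is as follows. Given $q_1,\dots,q_n\in\mathbb Z^d$, not all zero, and an integer $m$, decide whether some $T\subseteq[n]$ has $|\sum_{i\in T}q_i|^2\ge m$.

Put $h=\sum_i|q_i|^2$, $R=3h$, $K=n$, $D=d+1$ and $G=I$. Take the rows $(R,q_i)$ together with $n$ copies of $(R,0)$. Every $K$-set $S$ determines a subset $T\subseteq[n]$, and every subset arises in this way. With $s=\sum_{i\in T}q_i$,
$$Q_S=\begin{pmatrix}KR^2&Rs^T\\ Rs&H\end{pmatrix},\qquad H\succeq0,\quad\operatorname{tr}H\le h .$$

The largest eigenvalue $\lambda=\lambda(S)$ lies in $[KR^2,KR^2+h]$. By the Schur complement,
$$\lambda-KR^2=R^2\,s^T(\lambda I-H)^{-1}s .$$
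The eigenvalues of $\lambda I-H$ lie in $[KR^2-h,KR^2+h]$, and $|s|^2\le Kh$. Hence
$$\big|K(\lambda-KR^2)-|s|^2\big|\le\frac{2h}{KR^2}|s|^2\le\frac29 .$$
Since $|s|^2$ is an integer, $|s|^2\ge m$ if and only if $\lambda(S)>KR^2+(m-\frac12)/K$. ∎

### Proof of Proposition 5

We use two published results.

- There is $0<\alpha=\alpha_D<1$ such that every level of a simple arrangement of $n$ hyperplanes in $\mathbb R^D$ has $O(n^{D-\alpha})$ vertices [15, 16]. Rubin [17] gives an improved value of $\alpha$.
- Let $n\le m\le n^D$ and fix $\epsilon>0$. After $O(m^{1+\epsilon})$ preprocessing, the first hyperplane hit by a query ray can be found in $O(n^{1+\epsilon}/m^{1/D})$ operations [18].

Consider the graphs of the $2N$ functions $x\mapsto\pm v_i\cdot(x,1)$ on $\mathbb R^{D-1}$, perturbed symbolically to a simple arrangement. As in the proof of Theorem 2, some optimal support is the top set at a generic vector, and we may take this vector to be of the form $(x,1)$.

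The facet of the $K$-th highest level above this $x$ has a vertex. At that vertex, an optimal support consists of the hyperplanes strictly above the vertex and some of the $D$ hyperplanes through it.

The level projects to a subdivision of $\mathbb R^{D-1}$ into pointed convex polyhedra, so its vertex–edge graph is connected. Traverse this graph depth first, using $O(1)$ ray queries per vertex. Maintain the set of hyperplanes above the current vertex, the sum of their matrices $v_iv_i^T$, and the number of rows that occur with both signs. Each step changes these data in $O(1)$ operations.

At each vertex, evaluate the at most $2^D$ completions that consist of $K$ distinct rows, and remember the best one. With $m=(2N)^{D-\alpha/2}$, the total cost is $O(N^{D-\alpha/2+D\epsilon})$. Taking $\epsilon$ small proves the proposition. ∎
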